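\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,esint,enumerate,hyperref}
\allowdisplaybreaks

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bddlin}{\mathscr{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\swapnumbers \numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
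\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Individual singular values of commutators]{Individual singular values of commutators\\ of general singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to uniform constants, every singular value of the commutator $[b,T]$ of a non-degenerate Calder\'on--Zygmund operator on an Ahlfors $d$-regular Poincar\'e space. The $n$th one is comparable to the $K$-functional of $b$ between $\BMO$ and the Haj\l{}asz--Sobolev space $\dot M^{1,d}$, evaluated at $n^{-1/d}$. The lower bound extends to rough kernels. It shows that the lower limit of $n^{1/d}a_n([b,T])$ is comparable to the Sobolev norm of $b$, with no a priori assumption on $b$ or on the commutator. For this we need no kernel regularity if $d>2$, and a square Dini condition if $d\leq 2$, which we prove to be optimal. For bounded homogeneous kernels on Carnot groups of homogeneous dimension $d>2$, we show that the limit exists and compute it.
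\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The commutator $[b,T]=bT-Tb$ of a function $b$ and a singular integral $T$ serves as the differential of $b$ in Connes' quantised calculus \cite[Chapter IV]{Connes}. Its size is measured by the singular values
\begin{equation*}
  a_n(R):=\inf\{\Norm{R-F}{}:\operatorname{rank}F<n\}.
\end{equation*}
On a space of dimension $d>1$, the critical rate of decay is $n^{-1/d}$, corresponding to the quasi-norm $\Norm{R}{S^{d,\infty}}:=\sup_n n^{1/d}a_n(R)$. On $\R^d$, it is classical that $[b,T]\in S^{d,\infty}$ exactly when $\nabla b\in L^d$ \cite{CST,RS}. This has been extended to Heisenberg and Carnot groups \cite{FLMSZ,LXY} and to metric spaces \cite{Hyt:Osc,Hyt:Sp}.

Recently, Hyt\"onen \cite{Hyt:As} added asymptotic information in the following setting, which we adopt. (The definitions are recalled in Section \ref{sec:prelim}.)
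\begin{quote}
(H) $(X,\rho)$ is a metric space with doubling measures $\mu,\nu$ in the $A_\infty$ relation, and $(X,\rho,\nu)$ is Ahlfors $d$-regular and supports the $q$-Poincar\'e inequality, where $1\leq q<d<\infty$.
\end{quote}
For a strongly non-degenerate $T$, his main theorem says that $[b,T]\in S^{d,\infty}(L^2(\mu))$ if and only if $b\in\dot M^{1,d}(\nu)$, and that, \emph{if these conditions hold}, the supremum and the lower and upper limits of $n^{1/d}a_n([b,T])$ are all comparable to $\Norm{b}{\dot M^{1,d}(\nu)}$. It requires that either $T$ is bounded and H\"older regular of order $\eta>(1-\frac d2)_+$, or $\mu=\nu$ and $d>2$.

We remove the a priori condition, find the optimal regularity, and replace the asymptotic statement by an estimate for each $n$. The estimate involves the $K$-functional
\begin{equation*}
  \KK(t,b):=\inf\big\{\Norm{b_0}{\BMO}+t\Norm{b_1}{\dot M^{1,d}(\nu)}:b=b_0+b_1\big\}.
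\end{equation*}

\begin{theorem}\label{thm:main}
Assume {\rm(H)}, and let $T$ be a strongly non-degenerate $\mu$-singular integral. If $d\leq 2$, suppose also that $T$ is $\omega$-regular with
\begin{equation}\label{eq:Dini}
  \int_0^1\omega(t)^2\,t^{d-2}\frac{\ud t}{t}<\infty.
\end{equation}
Then the following hold for all $b\in L^1_{\loc}(\mu)$, with singular values taken on $L^2(\mu)$ and with infinite values allowed.
\begin{enumerate}[\rm(1)]
\item\label{it:lower} For every $n\geq 1$, we have $a_n([b,T])\gtrsim\KK(n^{-1/d},b)$.
\item\label{it:asymp} We have
\begin{equation*}
  \Norm{b}{\dot M^{1,d}(\nu)}\sim\liminf_{n\to\infty}n^{\frac1d}a_n([b,T])
  \sim\limsup_{n\to\infty}n^{\frac1d}a_n([b,T])\sim\Norm{[b,T]}{S^{d,\infty}}.
\end{equation*}
\item\label{it:both} If $T\in\bddlin(L^2(\mu))$ and $\Norm{[f,T]}{}\lesssim\Norm{f}{\BMO}$ for all $f\in\BMO$, then
\begin{equation}\label{eq:formula}
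  a_n([b,T])\sim\KK(n^{-1/d},b)\qquad\text{for every }n\geq 1.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Assume {\rm(H)} with $\mu=\nu$ and $d\leq 2$. Let $\omega$ be bounded and nondecreasing, with $\omega(t)/t$ nonincreasing, and suppose that \eqref{eq:Dini} fails. For every nonzero Lipschitz function $b$ of bounded support, there is a strongly non-degenerate $\omega$-regular singular integral $T\in\bddlin(L^2(\nu))$ such that $[b,T]\notin S^{d,\infty}$.
\end{theorem}

We compare these results with earlier work.
\begin{enumerate}[\rm(a)]
\item Every singular kernel is $\omega$-regular with $\omega\equiv 1$, and this satisfies \eqref{eq:Dini} precisely when $d>2$. For $\omega(t)=t^\eta$ with $\eta>0$, condition \eqref{eq:Dini} means that $\eta>1-\frac d2$. So part \eqref{it:asymp} contains both cases of the theorem of \cite{Hyt:As}. It also covers rough kernels with $\mu\neq\nu$ for $d>2$, and moduli like $t^{1-d/2}(\log\frac et)^{-\gamma}$ with $\gamma>\frac12$ for $d\leq 2$. Theorem \ref{thm:sharp} shows that the endpoint $\eta=1-\frac d2$, which is excluded in \cite{Hyt:As,Hyt:Osc,Hyt:Sp,HQ}, is false. The counterexample concerns the upper bound; we do not decide whether the lower bound alone survives without \eqref{eq:Dini}.
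\item By part \eqref{it:asymp}, decay $a_n([b,T])=O(n^{-1/d})$ along a single subsequence forces $b\in\dot M^{1,d}(\nu)$. The asymptotic interpolation of \cite{Hyt:As} does not give this, since its bound contains a positive power of $\Norm{[b,T]}{S^{d,\infty}}$. For the mean oscillation functional on $\R^d$ in place of the commutator, the analogous statement is a recent theorem of Frank \cite{Frank:liminf}, answering a question of Brezis.
\item The hypothesis of part \eqref{it:both} is the Coifman--Rochberg--Weiss bound \cite{CRW}. It is necessary, being the upper bound in \eqref{eq:formula} for $n=1$, and it holds for all bounded H\"older regular singular integrals \cite{BC,KL}. Earlier results, going back to \cite{JW,RS}, characterise Schatten--Lorentz norms of the sequence $(a_n)$. We are not aware of an earlier two-sided formula for its individual terms, even for the Riesz transforms on $\R^d$, $d\geq 2$. In dimension one, this role is played by the Adamyan--Arov--Krein theorem and rational approximation in $\BMO$; see \cite{Peller}.
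\end{enumerate}

\begin{corollary}\label{cor:cutoff}
Under the assumptions of Theorem \ref{thm:main}, if $b$ is not constant almost everywhere, then $\inf_n n^{1/d}a_n([b,T])>0$. Under those of part \eqref{it:both}, we also have $m^{1/d}a_m([b,T])\lesssim n^{1/d}a_n([b,T])$ for all $m\leq n$, and the size of each $a_n([b,T])$ is independent of $T$ and $\mu$, up to constants.
\end{corollary}

The limit in part \eqref{it:asymp} need not exist (Remark \ref{rem:nolimit}), but it does for homogeneous kernels. Let $\G$ be a Carnot group with dilations $\delta_t$, Carnot--Carath\'eodory distance $\abs{y^{-1}x}$, horizontal gradient $\nabla$ and horizontal projection $\pi:\G\to\R^{d_1}$. We write $\hat f(\varpi)$ for the group Fourier transform, $\ud\varpi$ for the Plancherel measure, and $\NN(\lambda;R):=\#\{n:a_n(R)>\lambda\}$.

\begin{theorem}\label{thm:Weyl}
Let $\G$ have homogeneous dimension $d>2$. Let $T$ have kernel $k(y^{-1}x)$, where $k$ is Borel measurable, $k(\delta_tz)=t^{-d}k(z)$ and $\abs{k(z)}\lesssim\abs{z}^{-d}$. For $\xi\in\C^{d_1}$, let
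\begin{equation*}
  k_\xi(z):=(\xi\cdot\pi(z))\,k(z),\qquad
  \Psi(\xi):=\int_{\widehat\G}\NN\big(1;\widehat{k_\xi}(\varpi)\big)\ud\varpi.
\end{equation*}
Then, for all $b\in L^1_{\loc}(\G)$ with $\nabla b\in L^d(\G)$,
\begin{equation*}
  \lim_{n\to\infty}n^{\frac1d}a_n([b,T])=\Big(\int_\G\Psi(\nabla b(x))\ud x\Big)^{\frac1d}.
\end{equation*}
Unless $k=0$ almost everywhere, we have $\Psi(\xi)\sim\abs{\xi}^d$.
\end{theorem}

This covers the Riesz transforms on all non-abelian Carnot groups. On Heisenberg groups, a trace formula \cite{FLMSZ} and comparable upper and lower limits \cite{Hyt:As} were known. Exact limits were known on $\R^d$ \cite{BS:77,FSZ}, and on graded groups for a different class of operators, built from negative powers of Rockland operators \cite{LMSZ}.

\subsection{Key ingredient of the proof: approximation in BMO}

The main new tool is Theorem \ref{thm:balls}: for every $N$, there are $N$ well separated balls on each of which $b$ has mean oscillation $\gtrsim\KK(N^{-1/d},b)$. Testing $[b,T]$ on these balls gives an $N\times N$ matrix with a large trace. Upper bounds for the two parts of a near optimal decomposition $b=b_0+b_1$ show that the first $n$ singular values carry only a small part of this trace when $n\ll N$. Hence the $n$th one must be large. The idea of absorbing an upper bound into a lower one is taken from the bootstrap in \cite{Hyt:As}; here it is applied at one value of $n$ at a time.

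Section \ref{sec:prelim} contains the preliminaries, and Section \ref{sec:balls} the proof of Theorem \ref{thm:balls}. The upper bound is proved in Section \ref{sec:upper}. The lower bound follows in Section \ref{sec:lower}, where we finish the proof of Theorem \ref{thm:main}. Sections \ref{sec:sharp} and \ref{sec:Weyl} deal with Theorems \ref{thm:sharp} and \ref{thm:Weyl}.

\section{Definitions and preliminaries}\label{sec:prelim}

Implicit constants may depend on the space and on the kernel. They do not depend on $b$, except where stated.

\subsection{Metric measure spaces}

Measures are Borel regular, functions are complex-valued, and $L^1_{\loc}$ means integrable on every ball. A ball $B$ has radius $r_B$. We write
\begin{equation*}
  \osc_{\mu,p}(f,B):=\inf_{c\in\C}\Big(\fint_B\abs{f-c}^p\ud\mu\Big)^{\frac1p},\qquad\osc_\mu:=\osc_{\mu,1}.
\end{equation*}
Ahlfors regularity means that $\nu(B(x,r))\sim r^d$ for all $x\in X$ and $r>0$. The Poincar\'e inequality is assumed for Lipschitz functions with the lower pointwise Lipschitz constant, as in \cite{Hyt:As}. We use only its consequence
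\begin{equation}\label{eq:PI}
  \osc_\nu(f,B)\lesssim r_B\Big(\fint_{\sigma B}(\Lip f)^q\ud\nu\Big)^{\frac1q},\qquad
  \Lip f(x):=\limsup_{y\to x}\frac{\abs{f(x)-f(y)}}{\rho(x,y)},
\end{equation}
with a fixed $\sigma\geq 1$. By McShane extension, this holds whenever $f$ is Lipschitz on bounded sets. The seminorm $\Norm{f}{\dot M^{1,d}(\nu)}$ is the infimum of $\Norm{h}{L^d(\nu)}$ over the \emph{Haj\l{}asz gradients} $h$ of $f$, i.e., the functions with $\abs{f(x)-f(y)}\leq\rho(x,y)(h(x)+h(y))$ outside a null set.

The $A_\infty$ relation says that, for some $\eps,\eps'>0$, every $E\subset B$ with $\mu(E)\leq\eps\mu(B)$ satisfies $\nu(E)\leq(1-\eps')\nu(B)$. We need the following standard facts.
\begin{enumerate}[\rm(F1)]
\item (Reverse H\"older inequality \cite[Chapter I]{ST}.) For some $\gamma\in(1,\infty)$, we have $\fint_B\abs{f}\ud\mu\lesssim(\fint_B\abs{f}^\gamma\ud\nu)^{1/\gamma}$, and likewise with $\mu$ and $\nu$ exchanged. In particular, $\mu(B)\lesssim 2^{-kd/\gamma}\mu(2^kB)$ for $k\geq 0$.
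\item (John--Nirenberg inequality \cite[Chapter 3]{BB}, combined with (F1).) There is $\sigma_0\geq 1$ such that, for $m,m'\in\{\mu,\nu\}$ and $p<\infty$, we have $\osc_{m',p}(f,B)\lesssim\sup_{B'}\osc_m(f,B')$, where $B'$ has its centre in $\sigma_0B$ and radius at most $\sigma_0r_B$. Thus both measures define the same space $\BMO$.
\item (Maximal functions.) Let $M_sf(x):=\sup_{B\ni x}(\fint_B\abs{f}^s\ud\nu)^{1/s}$. For $s<d$, this is bounded on $L^d(\nu)$. By \cite{CR}, if $f\in L^d(\nu)$ and $q<s<d$, then $g=M_sf$ satisfies
\begin{equation}\label{eq:A1}
  \Big(\fint_Bg^q\ud\nu\Big)^{\frac1q}\lesssim\inf_Bg\qquad\text{for all balls }B.
\end{equation}
\item (Haj\l{}asz gradients \cite[Sections 8 and 9]{Hajlasz}.) If $\osc_\nu(f,B)\leq r_B\inf_Bg$ for all $B$, then $Cg$ is a Haj\l{}asz gradient of $f$. Conversely, if $h$ is one, then $\osc_\nu(f,B)\lesssim r_B\fint_Bh\ud\nu$ and $\osc_{\nu,ds/(d-s)}(f,B)\lesssim r_B(\fint_{2B}h^s\ud\nu)^{1/s}$ for $1\leq s<d$. In particular, $\dot M^{1,d}(\nu)\subset\BMO$ continuously.
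\item (Dyadic cubes \cite{HK}.) There are $\delta\in(0,1)$ and nested Borel partitions $\mathscr D_k$ of $X$, $k\in\Z$, such that $B(z_Q,c_0r_k)\subset Q\subset B(z_Q,C_0r_k)$ for $Q\in\mathscr D_k$, where $r_k:=\delta^k=:\ell(Q)$. Cubes of different generations are regarded as different.
\end{enumerate}

We also use the smoothing operators
\begin{equation*}
  E_rf(x):=\int\phi_r(x,y)f(y)\ud\nu(y),\qquad
  \phi_r(x,y):=\frac{(r-\rho(x,y))_+}{\int(r-\rho(x,z))_+\ud\nu(z)}.
\end{equation*}
They preserve constants, and $0\leq\phi_r(x,\cdot)\lesssim r^{-d}1_{B(x,r)}$. If $\theta:=\rho(x,x')+\abs{r-r'}\leq r/2$, then $\abs{\phi_r(x,\cdot)-\phi_{r'}(x',\cdot)}\lesssim\theta r^{-d-1}1_{B(x,2r)}$, and hence
\begin{equation}\label{eq:smooth}
  \abs{E_rf(x)-E_{r'}f(x')}\lesssim\frac{\theta}{r}\osc_\nu(f,B(x,2r)).
\end{equation}

\subsection{Kernels and commutators}

Let $V(x,y):=\mu(B(x,\rho(x,y)))$. A \emph{$\mu$-singular integral} $T$ is specified by a Borel kernel with $\abs{K(x,y)}\lesssim V(x,y)^{-1}$ for $x\neq y$. It is \emph{$\omega$-regular}, for a bounded nondecreasing function $\omega$ on $(0,\infty)$, if
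\begin{equation*}
  \abs{K(x,y)-K(x',y)}+\abs{K(y,x)-K(y,x')}\lesssim\frac{1}{V(x,y)}\omega\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)
\end{equation*}
whenever $\rho(x,x')\leq\frac12\rho(x,y)$. It is \emph{strongly non-degenerate} if there is $\alpha>0$ with the following property. For all $x_0\in X$ and $r>0$, there are $y_0$ with $\rho(x_0,y_0)\sim r$ and a unimodular $v\in\C$ such that $\abs{K}\gtrsim V^{-1}$ and $\abs{\arg(\bar vK)}\leq\pi/9$ on $B(x_0,\alpha r)\times B(y_0,\alpha r)$ or on its transpose.

By $T\in\bddlin(L^2(\mu))$ we mean that, in addition, a bounded operator is given which is represented by $K$ away from the support of its argument. In any interpretation, the commutator $A=[b,T]$ satisfies
\begin{equation}\label{eq:offsupp}
  \pair{Af}{h}=\iint(b(x)-b(y))K(x,y)f(y)\overline{h(x)}\ud\mu(y)\ud\mu(x)
\end{equation}
for bounded $f,h$ whose supports are bounded and at positive distance. Our lower bounds hold for \emph{every} bounded operator $A$ satisfying \eqref{eq:offsupp}. We set $a_n([b,T]):=\infty$ if the commutator is not bounded. For $b\in\dot M^{1,d}(\nu)$, we let $[b,T]$ be the integral operator with kernel $(b(x)-b(y))K(x,y)$. Proposition \ref{prop:upper} shows that this converges absolutely, and agrees with $bT-Tb$ when $T$ is bounded.

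\subsection{Singular values}

We will often use
\begin{equation}\label{eq:KyFan}
  \NN(s+t;R+R')\leq\NN(s;R)+\NN(t;R'),\qquad\NN(t;R)\leq t^{-p}\Norm{R}{S^p}^p.
\end{equation}
We also need the following form of an estimate of Janson and Wolff \cite{JW}, from \cite[Proposition 5.8]{Hyt:Sp}. If $\mu$ is doubling and $2<p<\infty$, the integral operator $\mathcal I_F$ with kernel $F$ satisfies
\begin{equation}\label{eq:JW}
  \Norm{\mathcal I_F}{S^p(L^2(\mu))}^p\lesssim\iint\abs{F(x,y)}^pV(x,y)^{p-2}\ud\mu(x)\ud\mu(y).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:cutoff}, assuming Theorem \ref{thm:main}]
Since $\KK(t,b)/t$ is nonincreasing in $t$, the sequence $n^{1/d}\KK(n^{-1/d},b)$ is nondecreasing. Its first term is $\KK(1,b)\sim\Norm{b}{\BMO}$ by (F4). Moreover, $\KK$ involves neither $T$ nor, by (F2), the measure $\mu$. The claims now follow from parts \eqref{it:lower} and \eqref{it:both}.
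\end{proof}

\section{Approximation in BMO}\label{sec:balls}

This section does not involve any operator $T$. Its goal is the following result.

\begin{theorem}\label{thm:balls}
Assume {\rm(H)} and fix $\Lambda\geq 1$. For all $b\in\BMO$ and $N\geq 1$, there are balls $B_1,\ldots,B_N$ such that the $\Lambda B_i$ are pairwise disjoint and
\begin{equation*}
  \osc_\mu(b,B_i)\gtrsim\KK(N^{-1/d},b),\qquad i=1,\ldots,N.
\end{equation*}
\end{theorem}

We will show that, if no such family exists at level $\lambda$, then $\KK(N^{-1/d},b)\lesssim\lambda$. Let $\bar X$ be the completion of $X$. Its bounded sets are relatively compact, since $X$ is doubling. Balls centred in $\bar X$ are tacitly intersected with $X$; they still have measure comparable to $r^d$. In this section, integrals and $L^d$ norms refer to $\nu$.

\begin{lemma}\label{lem:points}
Let $Z\subset\bar X$ with $1\leq\#Z\leq N$, and let $D(x):=\rho(x,Z)$. There is $G\geq 0$ with $\Norm{G}{d}^d\lesssim N$ such that, for all balls $B$,
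\begin{equation*}
  \fint_BD^{-q}\lesssim r_B^{-q}+\fint_{4B}G^q.
\end{equation*}
\end{lemma}

\begin{proof}
Enumerate $Z$ so that $z_i$ is a point of $Z$ farthest from $\{z_1,\ldots,z_{i-1}\}$. Call this distance $s_i$, with $s_1:=\infty$. The $s_i$ are nonincreasing. For every $s>0$, the set $Z(s):=\{z_i:s_i\geq s\}$ is $s$-separated, and each point of $Z$ is at distance less than $s$ from it. Let
\begin{equation*}
  G:=\max_{i\geq 2}s_i^{-1}1_{B(z_i,s_i)}\qquad(G:=0\text{ if }\#Z=1).
\end{equation*}
Then $\Norm{G}{d}^d\lesssim N$. The balls $B(z_i,s_i)$ with $s_i\in[s,2s)$ have bounded overlap, so summing a geometric series gives $\sum_{i\geq 2}s_i^{-q}1_{B(z_i,s_i)}\lesssim G^q$.

Let $B=B(x,r)$ and $I:=\{i:\rho(z_i,x)<3r\}$. For $s\leq r$, the set $B\cap\{D<s\}$ is covered by the balls $B(z_i,2s)$ with $i\in I$ and $s_i\geq s$. Summing over $s=2^{-k}r$, $k\geq 0$, and using $q<d$, we get
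\begin{equation*}
  \int_BD^{-q}\lesssim r^{d-q}+\sum_ss^{d-q}\,\#\{i\in I:s_i\geq s\}
  \lesssim r^{d-q}+\sum_{i\in I}\min(s_i,r)^{d-q}.
\end{equation*}
Only boundedly many $i\in I$ have $s_i\geq r$. The others satisfy $B(z_i,s_i)\subset 4B$, so they contribute at most $C\int_{4B}G^q$.
\end{proof}

\begin{lemma}\label{lem:majorant}
Let $b\in\BMO$ and $\lambda>0$. Call a ball $B$ bad if $\osc_\mu(b,B)>\lambda$, and suppose that no $N$ bad balls have pairwise disjoint $\Lambda$-dilates. Then there is $g\geq 0$ satisfying \eqref{eq:A1} and $\Norm{g}{d}\lesssim\lambda N^{1/d}$ such that
\begin{equation}\label{eq:majorant}
  \osc_\nu(b,B)\lesssim\lambda+r_B\inf_Bg\qquad\text{for all balls }B.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: locating the bad balls.}
Fix $\eps>0$. For $j=0,1,\ldots$ in turn, select a maximal collection of bad balls with radii in $[2^j\eps,2^{j+1}\eps)$ whose $\Lambda$-dilates are disjoint from each other and from those selected earlier. Fewer than $N$ balls get selected. Let $Z_\eps$ consist of their centres and one fixed point of $X$. By maximality, every bad ball $B(x,r)$ with $r\geq\eps$ satisfies $\rho(x,Z_\eps)\leq 3\Lambda r$.

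List each $Z_\eps$ as an $N$-tuple, with repetitions. Choose a sequence $\eps\to 0$ along which each entry converges in $\bar X$ or escapes to infinity. The limits form a set $Z$ with $1\leq\#Z\leq N$. With $D:=\rho(\cdot,Z)$, every bad ball $B(x,r)$ satisfies $D(x)\leq 3\Lambda r$.

Fix $c\leq\frac14$ with $3c\sigma_0(1+3\Lambda)<1$. If $r\leq 3cD(x)$, then no ball with centre in $B(x,\sigma_0r)$ and radius at most $\sigma_0r$ is bad. Hence (F2) gives
\begin{equation}\label{eq:good}
  \osc_\nu(b,B(x,r))\lesssim\lambda\qquad\text{if }r\leq 3cD(x).
\end{equation}

\emph{Step 2: smoothing at a variable scale.}
Let $B=B(z,r)$. By \eqref{eq:good}, we may assume that $r>3cD(z)$. For $0<\eps\leq r$, define
\begin{equation*}
  t(x):=c\max(D(x),\eps),\qquad u(x):=E_{t(x)}b(x).
\end{equation*}
Then $t$ is $c$-Lipschitz, and $t\leq r$ on $B$. By \eqref{eq:smooth} and \eqref{eq:good}, the function $u$ is Lipschitz on bounded sets, and
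\begin{equation*}
  \Lip u\lesssim\lambda D^{-1}+\eps^{-1}\Norm{b}{\BMO}1_{\{D<\eps\}}.
\end{equation*}
Cover $B$ by balls $B_j=B(x_j,t(x_j))$ with $x_j\in B$ and $\frac15B_j$ pairwise disjoint. For $x\in B_j$, we have $t(x)\sim t(x_j)$ and $B(x,t(x))\subset 3B_j$. Thus
\begin{equation*}
  \int_{B_j}\abs{b-u}\lesssim\nu(B_j)\osc_\nu(b,3B_j).
\end{equation*}
The last oscillation is $\lesssim\lambda$ if $D(x_j)\geq\eps$. The remaining $B_j$ have total measure $\lesssim\nu(D<2\eps)\lesssim N\eps^d$. Summing over $j$ and applying \eqref{eq:PI} to $u$, we obtain
\begin{equation*}
  \osc_\nu(b,B)\lesssim\lambda+\lambda r\Big(\fint_{\sigma B}D^{-q}\Big)^{\frac1q}
  +\Norm{b}{\BMO}\Big[N\Big(\frac\eps r\Big)^d+N^{\frac1q}\Big(\frac\eps r\Big)^{\frac dq-1}\Big].
\end{equation*}
The last term vanishes as $\eps\to 0$. By Lemma \ref{lem:points} and (F3), the function $g:=\lambda M_sG$, with a fixed $s\in(q,d)$, has the required properties.
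\end{proof}

\begin{lemma}\label{lem:split}
Let $\lambda>0$, and suppose that $0\leq g\in L^d$ satisfies \eqref{eq:A1} and \eqref{eq:majorant}. Then $b=b_0+b_1$, where $\Norm{b_0}{\BMO}\lesssim\lambda$ and $\Norm{b_1}{\dot M^{1,d}(\nu)}\lesssim\Norm{g}{d}$.
\end{lemma}

\begin{proof}
For $k\in\Z$, let
\begin{equation*}
  u_k:=E_{r_k}b,\quad\Delta_k:=u_{k+1}-u_k,\quad w_k:=\frac{r_k}{\lambda}E_{r_k}g,\quad\chi_k:=\min\{1,(w_k-1)_+\}.
\end{equation*}
By \eqref{eq:A1}, for each fixed $C\geq 1$,
\begin{equation}\label{eq:wk}
  \lambda w_k(x)\sim r_k\fint_{B(x,Cr_k)}g\sim r_k\inf_{B(x,Cr_k)}g\leq r_kg(x).
\end{equation}
In particular, $w_k(x)\sim w_{k+1}(x)\sim w_k(y)$ if $\rho(x,y)\lesssim r_k$. From \eqref{eq:smooth} and \eqref{eq:majorant}, we get
\begin{equation}\label{eq:pieces}
  \abs{\Delta_k}+r_k\Lip u_k\lesssim\lambda(1+w_k),\qquad r_k\Lip\chi_k\lesssim 1_{\{1\leq w_k\leq 2\}}.
\end{equation}
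Write $g=g'+g''$ with $g'\in L^1\cap L^\infty$ and $\Norm{g''}{d}$ small. Then
\begin{equation*}
  \lambda w_k\lesssim\min\big(r_k\Norm{g'}{\infty},r_k^{1-d}\Norm{g'}{1}\big)+\Norm{g''}{d}.
\end{equation*}
Hence $\chi_k\equiv 0$ for all but finitely many $k$, and we can define
\begin{equation*}
  b_1:=\sum_k\chi_k\Delta_k,\qquad b_0:=b-b_1.
\end{equation*}

\emph{The Sobolev part.}
Summation by parts gives
\begin{equation*}
  b_1(y)-b_1(x)=\sum_k(\chi_k(y)-\chi_k(x))\Delta_k(y)+\sum_k(\chi_{k-1}(x)-\chi_k(x))(u_k(y)-u_k(x)).
\end{equation*}
Only the indices with $w_k(x)\sim 1$ contribute to $\Lip b_1(x)$. By \eqref{eq:pieces}, each contributes at most $C\lambda/r_k$, and by \eqref{eq:wk}, each satisfies $\lambda/r_k\lesssim g(x)$. Summing a geometric series, we find that $\Lip b_1\lesssim g$. By \eqref{eq:PI}, \eqref{eq:A1} and (F4), $Cg$ is a Haj\l{}asz gradient of $b_1$.

\emph{The BMO part.}
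It suffices to consider a ball $B$ of radius $r_j$. Choose $i<j$ so that $\chi_k\equiv 0$ for all $k\leq i$. Then $b_0=U+W$, where
\begin{equation*}
  U:=u_i+\sum_{i\leq k<j}(1-\chi_k)\Delta_k,\qquad W:=b-u_j-\sum_{k\geq j}\chi_k\Delta_k.
\end{equation*}
Since $w_i\leq 1$, and $1-\chi_k$ vanishes on the open set $\{w_k>2\}$, \eqref{eq:pieces} gives $\Lip U\lesssim\sum_{k<j}\lambda/r_k\lesssim\lambda/r_j$. Thus $\osc_\nu(U,B)\lesssim\lambda$ by \eqref{eq:PI}.

To estimate $W$, consider the maximal cubes $P\in\mathscr D_m$, $m\geq j$, on which $\chi_m$ is not identically $1$. They partition $X$. On such a cube, $\chi_k=1$ for $j\leq k<m$, and $w_m\lesssim 1$. Also, $\chi_k\abs{\Delta_k}\lesssim\lambda w_k\lesssim r_kg$ everywhere. Hence, on $P$,
\begin{equation*}
  \abs{W}=\Big|b-u_m-\sum_{k\geq m}\chi_k\Delta_k\Big|\lesssim\abs{b-u_m}+r_mg.
\end{equation*}
By \eqref{eq:majorant} and \eqref{eq:wk},
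\begin{equation*}
  \fint_P\abs{W}\lesssim\osc_\nu(b,B(z_P,Cr_m))+r_m\fint_Pg\lesssim\lambda(1+w_m(z_P))\lesssim\lambda.
\end{equation*}
The cubes $P$ that meet $B$ lie in $CB$, so $\fint_B\abs{W}\lesssim\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
We may assume that $\kappa:=\KK(N^{-1/d},b)>0$; it is finite since $b\in\BMO$. If there are no $N$ balls with disjoint $\Lambda$-dilates and $\osc_\mu(b,B_i)>\lambda$, then Lemmas \ref{lem:majorant} and \ref{lem:split} give $\kappa\leq C\lambda$. So such balls exist for $\lambda=\kappa/(2C)$.
\end{proof}

\section{The commutator upper bound}\label{sec:upper}

The use of \eqref{eq:JW} at the critical index comes from \cite[Section 6]{Hyt:As}. We apply it only where $b$ oscillates little. The rest of the kernel is treated by a piecewise constant approximation in the spirit of Birman and Solomyak \cite{BS:67}.

\begin{proposition}\label{prop:upper}
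Assume {\rm(H)}. Let $T$ be an $\omega$-regular $\mu$-singular integral satisfying \eqref{eq:Dini}, and let $b\in\dot M^{1,d}(\nu)$. The kernel $(b(x)-b(y))K(x,y)$ defines an absolutely convergent integral operator $A$ on $L^2(\mu)$, and
\begin{equation*}
  \Norm{A}{S^{d,\infty}}\lesssim\Norm{b}{\dot M^{1,d}(\nu)}.
\end{equation*}
If $T\in\bddlin(L^2(\mu))$, then $A=bT-Tb$ as a form on bounded functions of bounded support.
\end{proposition}

\begin{proof}
Fix $p>\max(2,d)$. Let $h\in L^d(\nu)$ be a Haj\l{}asz gradient of $b$, and let $g:=M_sh$ with $s<d$ close to $d$. By (F1) and (F4), $\osc_{\mu,p}(b,B)\lesssim r_B\inf_Bg$ for all $B$. By (F3) and homogeneity, we may assume that $\Norm{g}{L^d(\nu)}=1$, and we must show that $\NN(2\lambda;A)\lesssim\lambda^{-d}$ for all $\lambda>0$.

Let $\alpha_Q:=\ell(Q)\inf_Qg$ and $\mathscr B:=\{Q:\alpha_Q>\lambda\}$. Then
\begin{equation}\label{eq:count}
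  \#\mathscr B\lesssim\int_X\sum_{\substack{Q\ni x\\ \ell(Q)>\lambda/g(x)}}\ell(Q)^{-d}\ud\nu(x)
  \lesssim\int_X\Big(\frac g\lambda\Big)^d\ud\nu=\lambda^{-d}.
\end{equation}
Let $Q^*:=B(z_Q,C_1\ell(Q))$, where $C_1\geq 5C_0$ is so large that $Q^*\subset\hat Q^*$ for the parent $\hat Q$ of $Q$. With $S_Q:=\hat Q^*\setminus Q^*$, the sets $Q\times S_Q$ partition the complement of the diagonal of $X\times X$. On $Q\times S_Q$, we have $\rho(x,y)\sim\ell(Q)$ and $V(x,y)\sim\mu(Q)$. Hence
\begin{equation}\label{eq:block}
  \iint_{Q\times S_Q}\frac{\abs{b(x)-b(y)}^{\tau}}{V(x,y)^2}\ud\mu\ud\mu
  \lesssim\osc_{\mu,p}(b,\hat Q^*)^{\tau}\lesssim\alpha_Q^{\tau},\qquad\tau\in\{2,p\}.
\end{equation}
Write $A=A'+A''$, where $A'$ is the part of the kernel on the sets $Q\times S_Q$ with $Q\notin\mathscr B$. By \eqref{eq:JW}, \eqref{eq:block}, and \eqref{eq:count} at all levels,
\begin{equation*}
  \Norm{A'}{S^p}^p\lesssim\sum_{\alpha_Q\leq\lambda}\alpha_Q^p\lesssim\lambda^{p-d}.
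\end{equation*}
The operator $A''$ is Hilbert--Schmidt, since $\mathscr B$ is finite. Both observations apply equally to the absolute value of the kernel, which proves the absolute convergence.

For $Q\in\mathscr B$, let $\mathscr P(Q)$ be the partition of $Q$ into cubes of the smallest side length that exceeds $\lambda/\inf_Qg=\ell(Q)\lambda/\alpha_Q$. The key point is that each $P\in\mathscr P(Q)$ again belongs to $\mathscr B$, because $\alpha_P\geq\ell(P)\inf_Qg>\lambda$. Let $F$ be the operator with kernel
\begin{equation*}
  \sum_{Q\in\mathscr B}\sum_{P\in\mathscr P(Q)}1_P(x)1_{S_Q}(y)(b(x)-b(y))K(z_P,y).
\end{equation*}
Its range lies in the span of the functions $1_P$ and $b1_P$ with $P\in\mathscr B$, so $\operatorname{rank}F\lesssim\lambda^{-d}$. For $x\in P\in\mathscr P(Q)$ and $y\in S_Q$, we have $\rho(x,z_P)\leq\frac12\rho(x,y)$, and thus
\begin{equation*}
  \abs{K(x,y)-K(z_P,y)}\lesssim\omega(C\lambda/\alpha_Q)V(x,y)^{-1}.
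\end{equation*}
Grouping the cubes according to $\alpha_Q\sim 2^k\lambda$, we find from \eqref{eq:block}, \eqref{eq:count} and \eqref{eq:Dini} that
\begin{equation*}
  \Norm{A''-F}{S^2}^2\lesssim\sum_{Q\in\mathscr B}\alpha_Q^2\,\omega\Big(\frac{C\lambda}{\alpha_Q}\Big)^2
  \lesssim\lambda^{2-d}\sum_{k\geq 0}2^{k(2-d)}\omega(C2^{-k})^2\lesssim\lambda^{2-d}.
\end{equation*}
By \eqref{eq:KyFan}, it follows that
\begin{equation*}
  \NN(2\lambda;A)\leq\NN(\lambda;A')+\NN(\lambda;A''-F)+\operatorname{rank}F\lesssim\lambda^{-d}.
\end{equation*}

Finally, let $T$ be bounded, and let $f_1,f_2$ be bounded with bounded support. Expand $\pair{(bT-Tb)f_1}{f_2}$ by writing $f_2=\sum_{Q\in\mathscr D_k}1_Qf_2$ and, for each $Q$, $f_1=1_{Q^*}f_1+1_{X\setminus Q^*}f_1$. As $k\to\infty$, the sum of the terms with $1_{X\setminus Q^*}$ tends to $\pair{Af_1}{f_2}$ by dominated convergence. In each remaining term, we may subtract a constant from $b$. This bounds the term by
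\begin{equation*}
  C\Norm{T}{}\Norm{f_1}{\infty}\Norm{f_2}{\infty}\,\mu(Q)\alpha_Q.
\end{equation*}
Only cubes meeting the support of $f_2$ occur, and $\sup_{Q\in\mathscr D_k}\alpha_Q\to 0$ by \eqref{eq:count}. So the sum of these terms tends to zero.
\end{proof}

\section{The commutator lower bound}\label{sec:lower}

The next lemma is a version of the complex median method of Wei and Zhang \cite{WZ}, in the form used in \cite{Hyt:As,HW}. We include a short proof.

\begin{lemma}\label{lem:test}
Let $K$ be strongly non-degenerate. There is $\Lambda\geq 1$ such that, for all $b\in L^1_{\loc}(\mu)$ and all balls $B$, there are $E,F\subset\Lambda B$ with $\rho(E,F)\geq r_B$ and
\begin{equation*}
  \frac{1}{\mu(B)}\Big|\int_E\int_F(b(x)-b(y))K(x,y)\ud\mu(y)\ud\mu(x)\Big|\gtrsim\osc_\mu(b,B).
\end{equation*}
\end{lemma}

\begin{proof}
Decreasing $\alpha$ in the definition, we find a ball $\tilde B\subset\Lambda B$ of radius $r_B$, at distance at least $r_B$ from $B$, such that $\abs{K}\sim\mu(B)^{-1}$ and $\abs{\arg(\bar vK)}\leq\pi/9$ on $B\times\tilde B$. (The transposed case is symmetric.) Let $\tau$ be the supremum of the left side over $E\subset B$ and $F\subset\tilde B$. Let $m,\tilde m$ be the normalised restrictions of $\mu$ to $B,\tilde B$. For $c\in\C$ and $s>0$, we claim that
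\begin{equation}\label{eq:sector}
  \tilde m(\abs{b-c}\leq s)\int_{\{\abs{b-c}>10s\}}\abs{b-c}\ud m\lesssim\tau,
\end{equation}
and likewise with $m$ and $\tilde m$ exchanged. Indeed, let $F:=\tilde B\cap\{\abs{b-c}\leq s\}$. Split $B\cap\{\abs{b-c}>10s\}$ into eight sets $E$ according to the argument of $b-c$. On each $E\times F$, we have $\abs{b(x)-b(y)}\sim\abs{b(x)-c}$. The argument of $(b(x)-b(y))K(x,y)$ stays within $\frac\pi8+\arcsin\frac1{10}+\frac\pi9<\frac\pi3$ of a fixed value. This proves \eqref{eq:sector}.

Let $s_0$ be the infimum of those $s$ for which $\tilde m(\abs{b-c}\leq s)\geq\frac12$ for some $c$. By \eqref{eq:sector}, $\osc_\mu(b,B)\leq 10s_0+C\tau$. It remains to show that $s_0\lesssim\tau$ when $s_0>0$. Choose $c$ with $\tilde m(\abs{b-c}\leq 2s_0)\geq\frac12$. If $m(\abs{b-c}>20s_0)\geq\frac12$, we are done by \eqref{eq:sector}. Otherwise, covering a disc by smaller discs, we find $c'$ with $m(\abs{b-c'}\leq s_0/20)\gtrsim 1$. By the definition of $s_0$, we have $\tilde m(\abs{b-c'}>s_0/2)\geq\frac12$. The exchanged version of \eqref{eq:sector} then gives $s_0\lesssim\tau$.
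\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d>2$, we take $\omega\equiv 1$, so that Proposition \ref{prop:upper} applies in all cases.

\emph{Part \eqref{it:lower}.}
Let $A$ be a bounded operator satisfying \eqref{eq:offsupp}. By Lemma \ref{lem:test}, $b\in\BMO$. Let $N=Ln$, where the integer $L$ will be chosen below. We may assume that $\kappa:=\KK(N^{-1/d},b)>0$. Write
\begin{equation*}
  b=b_0+b_1,\qquad\Norm{b_0}{\BMO}\leq 2\kappa,\qquad\Norm{b_1}{\dot M^{1,d}(\nu)}\leq 2\kappa N^{1/d}.
\end{equation*}
Let $\Lambda$ be as in Lemma \ref{lem:test}. Theorem \ref{thm:balls} provides balls $B_1,\ldots,B_N$ with $2\Lambda B_i$ pairwise disjoint and $\osc_\mu(b,B_i)\gtrsim\kappa$. Lemma \ref{lem:test} then provides functions $e_i,h_i$ that vanish outside $\Lambda B_i$, are bounded by $\mu(B_i)^{-1/2}$, have supports at distance at least $r_{B_i}$, and satisfy $\pair{Ae_i}{h_i}\gtrsim\kappa$. (A unimodular factor is included in $h_i$.) Each of the families $(e_i)$ and $(h_i)$ is orthogonal, with norms $\lesssim 1$. Define the $N\times N$ matrices
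\begin{equation*}
  \mathsf M(f)_{ij}:=\iint(f(x)-f(y))K(x,y)e_j(y)\overline{h_i(x)}\ud\mu(y)\ud\mu(x).
\end{equation*}
The supports of $e_j$ and $h_i$ are at positive distance for all $i,j$. Hence \eqref{eq:offsupp} and Proposition \ref{prop:upper} give
\begin{equation}\label{eq:matrix}
  \tr\mathsf M(b)\gtrsim N\kappa,\quad a_n(\mathsf M(b))\lesssim a_n(A),\quad a_k(\mathsf M(b_1))\lesssim\kappa(N/k)^{1/d}.
\end{equation}

We next show, using only the size of $K$, that
\begin{equation}\label{eq:HS}
  \Norm{\mathsf M(b_0)}{S^2}^2\lesssim N\kappa^2.
\end{equation}
Fix $i$. Since $\abs{K}\lesssim\mu(B_i)^{-1}$ on the product of the supports of $h_i$ and $e_i$, we have $\abs{\mathsf M(b_0)_{ii}}\lesssim\kappa$. Let $c_i$ be the $\mu$-average of $b_0$ on $\Lambda B_i$. For $y\in 2^{k+1}\Lambda B_i\setminus 2^k\Lambda B_i$ with $k\geq 1$,
\begin{equation*}
  \Big|\int(b_0(x)-b_0(y))K(x,y)\overline{h_i(x)}\ud\mu(x)\Big|
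  \lesssim\frac{\mu(B_i)^{1/2}}{\mu(2^kB_i)}\big(\kappa+\abs{b_0(y)-c_i}\big).
\end{equation*}
The $e_j$ with $j\neq i$ vanish on $2\Lambda B_i$. So Bessel's inequality, (F2) and (F1) yield
\begin{equation*}
  \sum_{j\neq i}\abs{\mathsf M(b_0)_{ij}}^2\lesssim\kappa^2\sum_{k\geq 1}k^2\frac{\mu(B_i)}{\mu(2^kB_i)}\lesssim\kappa^2.
\end{equation*}
Summing over $i$ proves \eqref{eq:HS}.

The sum of the first $n$ singular values is a norm. Thus \eqref{eq:matrix} and \eqref{eq:HS} imply
\begin{align*}
  N\kappa\lesssim\sum_{k=1}^Na_k(\mathsf M(b))
  &\leq\sum_{k=1}^na_k(\mathsf M(b_0))+\sum_{k=1}^na_k(\mathsf M(b_1))+Na_n(\mathsf M(b))\\
  &\lesssim N\kappa\big(L^{-\frac12}+L^{\frac1d-1}\big)+Na_n(A),
\end{align*}
with constants independent of $L$. Since $d>1$ and $\kappa<\infty$, a large fixed $L$ allows us to absorb the first term on the right. Therefore
\begin{equation*}
  a_n(A)\gtrsim\kappa\geq L^{-1/d}\KK(n^{-1/d},b).
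\end{equation*}

\emph{Part \eqref{it:asymp}.}
By Proposition \ref{prop:upper} and part \eqref{it:lower}, it suffices to prove that
\begin{equation*}
  \Norm{b}{\dot M^{1,d}(\nu)}\lesssim J:=\liminf_{n\to\infty}n^{1/d}\KK(n^{-1/d},b).
\end{equation*}
Let $J<\infty$. There are decompositions $b=b_0^j+b_1^j$ with $\Norm{b_0^j}{\BMO}\to 0$, and Haj\l{}asz gradients $g_j$ of $b_1^j$ with $\limsup_j\Norm{g_j}{L^d(\nu)}\leq J$. A subsequence of $(g_j)$ converges weakly in $L^d(\nu)$ to some $g\geq 0$ of norm at most $J$. For every ball $B$, along this subsequence,
\begin{equation*}
  \osc_\nu(b,B)\lesssim\Norm{b_0^j}{\BMO}+r_B\fint_Bg_j\ud\nu\to r_B\fint_Bg\ud\nu\leq r_B\inf_BM_1g.
\end{equation*}
The claim follows from (F4) and (F3).

\emph{Part \eqref{it:both}.}
For every decomposition $b=b_0+b_1$, the hypothesis and Proposition \ref{prop:upper} give
\begin{equation*}
  a_n([b,T])\leq\Norm{[b_0,T]}{}+a_n([b_1,T])\lesssim\Norm{b_0}{\BMO}+n^{-1/d}\Norm{b_1}{\dot M^{1,d}(\nu)}.
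\end{equation*}
Together with part \eqref{it:lower}, this is \eqref{eq:formula}.
\end{proof}

\section{Sharpness of the kernel regularity}\label{sec:sharp}

Here $\mu=\nu$, and constants may depend on $b$ and $\omega$. We first need one non-degenerate operator. It is built from Coifman's approximation of the identity; cf.\ \cite{DJS}.

\begin{lemma}\label{lem:T0}
There is a strongly non-degenerate $T_0\in\bddlin(L^2(\nu))$ with a real kernel that is H\"older regular of order $1$.
\end{lemma}

\begin{proof}
Let $w_r(z):=\int\phi_r(y,z)\ud\nu(y)\sim 1$ and
\begin{equation*}
  S_r(x,y):=\int\frac{\phi_r(x,z)\phi_r(y,z)}{w_r(z)}\ud\nu(z).
\end{equation*}
This kernel is symmetric, has integral $1$ in each variable, and is $Cr^{-d-1}$-Lipschitz. It satisfies $r^{-d}1_{\{\rho\leq r/2\}}\lesssim S_r\lesssim r^{-d}1_{\{\rho<2r\}}$. For a large $L$, let $T_0:=\sum_{k\in\Z}(S_{L^{2k}}-S_{L^{2k+1}})$. The terms are almost orthogonal, so $T_0$ is bounded by the Cotlar--Stein lemma. Its kernel $K_0=\sum_k(-1)^kS_{L^k}$ satisfies the size and regularity bounds. If $2L^{k-1}\leq\rho(x,y)\leq L^k/2$, then
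\begin{equation*}
  (-1)^kK_0(x,y)\geq cL^{-kd}-CL^{-(k+1)d}\gtrsim L^{-kd}.
\end{equation*}
By Ahlfors regularity, for every $x_0$ there is $y_0$ with $4L^{k-1}\leq\rho(x_0,y_0)\leq L^k/4$. This proves strong non-degeneracy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\mathcal X$ be the Banach space of bounded $\omega$-regular singular integrals, normed by the sum of the operator norm and the two kernel constants. It suffices to find $T\in\mathcal X$ with $[b,T]\notin S^{d,\infty}$. Indeed, $T_0\in\mathcal X$ since $\omega(t)\gtrsim t$ on $(0,1]$, and $[b,T_0]\in S^{d,\infty}$ by Proposition \ref{prop:upper}. For large $C$, the operator $T+CT_0$ is then strongly non-degenerate and proves the theorem. If there is no such $T$, the closed graph theorem gives
\begin{equation}\label{eq:false}
  \Norm{[b,T]}{S^{d,\infty}}\lesssim\Norm{T}{\mathcal X}\qquad\text{for all }T\in\mathcal X.
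\end{equation}
We will disprove this.

\emph{Step 1: balls at each scale.}
For small $r$, apply Theorem \ref{thm:balls} with $\Lambda=2$ and $N=\lceil r^{-d}\rceil$. It gives $N$ balls with disjoint doubles and
\begin{equation*}
  \osc_\nu(b,B)\gtrsim N^{-1/d}\KK(1,b)\gtrsim r.
\end{equation*}
Their radii are $\gtrsim r$, since $b$ is Lipschitz. They all meet the bounded support of $b$. So, by comparing volumes, at most half of them have radius above $Cr$, if $C$ is large and $r\leq r_0:=1/C$. Let $\mathscr F_r$ consist of the others, so that $\#\mathscr F_r\sim r^{-d}$.

\emph{Step 2: the operators.}
Fix a small dyadic number $s$ and a maximal $s$-separated set $Z\subset X$. For $z\in Z$, let $\varphi_z$ be the $L^2$-normalisation of $(s/2-\rho(\cdot,z))_+$. These functions are disjointly supported. Below, $r$ runs through the dyadic numbers in $[C_2s,r_0]$, where $C_2$ is a large constant.

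For $B\in\mathscr F_r$, the set $Z_B:=Z\cap 2B$ has $n_B\sim(r/s)^d$ elements. Let $U_B$ be a unitary matrix indexed by $Z_B$ with all entries of modulus $n_B^{-1/2}$, such as a Fourier matrix. Let $T_r$ have kernel
\begin{equation*}
  K_r(x,y):=\omega\Big(\frac sr\Big)\Big(\frac sr\Big)^{\frac d2}\sum_{B\in\mathscr F_r}\sum_{z,z'\in Z_B}U_B(z,z')\varphi_z(x)\varphi_{z'}(y).
\end{equation*}
Then $\Norm{T_r}{}\lesssim(s/r)^{d/2}$ and $\abs{K_r}\lesssim r^{-d}1_{\{\rho\leq Cr\}}$. The monotonicity assumptions on $\omega$ give
\begin{equation*}
  \abs{K_r(x,y)-K_r(x',y)}\lesssim r^{-d}\omega\Big(\frac sr\Big)\min\Big(1,\frac{\rho(x,x')}{s}\Big)
  \leq r^{-d}\omega\Big(\frac{\rho(x,x')}{r}\Big),
\end{equation*}
and likewise in the other variable. Summing over $r\gtrsim\rho(x,y)$, we see that $T:=\sum_r\epsilon_rT_r$ satisfies $\Norm{T}{\mathcal X}\lesssim 1$, uniformly in $s$ and in the signs $\epsilon_r=\pm1$.

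\emph{Step 3: the commutators.}
Let $\mathsf M_r$ be the matrix $\big(\pair{[b,T_r]\varphi_{z'}}{\varphi_z}\big)$, indexed by the union of all the sets $Z_B$. This union has $m\lesssim s^{-d}$ elements. With $b_z:=\int b\varphi_z^2\ud\nu=b(z)+O(s)$, the matrix $\mathsf M_r$ is block diagonal, with entries
\begin{equation*}
  \omega(s/r)(s/r)^{d/2}(b_z-b_{z'})U_B(z,z'),\qquad z,z'\in Z_B.
\end{equation*}
We have $\abs{b_z-b_{z'}}\lesssim r$ for all these pairs. Since $b$ is Lipschitz and $\osc_\nu(b,B)\gtrsim r$, we also have $\abs{b_z-b_{z'}}\gtrsim r$ for a fixed proportion of them. Each block is a multiple of the commutator of $U_B$ with a diagonal matrix. Hence, with $\beta_r:=\omega(s/r)(s/r)^{d/2-1}$,
\begin{equation*}
  \Norm{\mathsf M_r}{}\lesssim s\beta_r,\qquad\Norm{\mathsf M_r}{S^2}^2\gtrsim s^{2-d}\beta_r^2.
\end{equation*}
As \eqref{eq:Dini} fails, $\Sigma:=\sum_r\beta_r^2\to\infty$ when $s\to 0$.

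Let $\mathsf M:=\sum_r\epsilon_r\mathsf M_r$ with independent random signs. Expanding the traces, we get
\begin{equation*}
  \E\Norm{\mathsf M}{S^2}^2\gtrsim s^{2-d}\Sigma,\qquad
  \E\Norm{\mathsf M}{S^4}^4\leq 3m\Big(\sum_r\Norm{\mathsf M_r}{}^2\Big)^2\lesssim s^{4-d}\Sigma^2.
\end{equation*}
By H\"older's inequality,
\begin{equation*}
  \E\Norm{\mathsf M}{S^1}\geq\big(\E\Norm{\mathsf M}{S^2}^2\big)^{3/2}\big(\E\Norm{\mathsf M}{S^4}^4\big)^{-1/2}\gtrsim s^{1-d}\Sigma^{1/2}.
\end{equation*}
But $\mathsf M$ is an $m\times m$ compression of $[b,T]$, so \eqref{eq:false} gives $\Norm{\mathsf M}{S^1}\lesssim m^{1-1/d}\lesssim s^{1-d}$. This is a contradiction for small $s$.
\end{proof}

\section{Exact asymptotics on Carnot groups}\label{sec:Weyl}

A Carnot group with its Haar measure satisfies (H) with $q=1$, and $\Norm{b}{\dot M^{1,d}}\sim\Norm{\nabla b}{d}$; see \cite{HaKo}. We combine the moment method familiar from Szeg\H{o}-type limit theorems with the perturbation argument of Birman and Solomyak \cite{BS:77}.

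For $f\in L^1+L^2$, the transform $\hat f(\varpi)$ is a bounded operator for almost every $\varpi$. We put
\begin{equation*}
  \widehat\NN(t;f):=\int_{\widehat\G}\NN(t;\hat f(\varpi))\ud\varpi.
\end{equation*}
This is subadditive as in \eqref{eq:KyFan}, and it vanishes if $\Norm{f}{1}\leq t$. By the Plancherel formula $\Norm{f}{2}^2=\int\Norm{\hat f(\varpi)}{S^2}^2\ud\varpi$ (see \cite[Section 1.8]{FR}), it is at most $t^{-2}\Norm{f}{2}^2$.

\begin{proof}[Proof of Theorem \ref{thm:Weyl}]
\emph{Step 1: the function $\Psi$.}
We have $\abs{k_\xi(z)}\lesssim\abs{\xi}\abs{z}^{1-d}$. Since $d>2$, for all $R>0$,
\begin{equation}\label{eq:tails}
  \Norm{k_\xi1_{\{\abs{z}\leq 1/R\}}}{1}\lesssim\abs{\xi}R^{-1},\qquad
  \Norm{k_\xi1_{\{\abs{z}\geq R\}}}{2}^2\lesssim\abs{\xi}^2R^{2-d}.
\end{equation}
So $k_\xi\in L^1+L^2$, and $\Psi$ is bounded on the unit sphere. The function $k_\xi$ is homogeneous of degree $1-d$, and the Plancherel measure is homogeneous of degree $d$. Thus $\widehat\NN(t;k_\xi)=t^{-d}\Psi(\xi)$ and $\Psi(t\xi)=t^d\Psi(\xi)$. By subadditivity,
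\begin{equation}\label{eq:Psi}
  \Psi(\xi+\xi')\leq(1-\eps)^{-d}\Psi(\xi)+C\eps^{-d}\abs{\xi'}^d,\qquad 0<\eps<1.
\end{equation}
In particular, $\Psi$ is continuous. If $\Psi(\xi)=0$, then $\widehat{k_\xi}=0$ and hence $k_\xi=0$ almost everywhere. For $\xi\neq 0$, this forces $k=0$ almost everywhere. The last claim of the theorem follows.

With $I(b):=\int\Psi(\nabla b)\ud x$, it remains to prove the equivalent form of the main claim,
\begin{equation}\label{eq:Weyl}
  \lim_{\lambda\to 0}\lambda^d\NN(\lambda;[b,T])=I(b).
\end{equation}

\emph{Step 2: truncated kernels.}
Let $b\in C_c^\infty(\G)$; in Steps 2 and 3, constants may depend on $b$. Fix $R>1$, and let $k_\xi^R:=k_\xi1_{\{1/R<\abs{z}<R\}}$. Let $A_\lambda$ be the operator with kernel
\begin{equation*}
  A_\lambda(x,y):=\frac{b(x)-b(y)}{\lambda}\,k(y^{-1}x)\,1_{\{\lambda/R<\abs{y^{-1}x}<\lambda R\}}.
\end{equation*}
Schur's test gives $\Norm{A_\lambda}{}\lesssim R$, and also $\Norm{k^R_{\nabla b(x)}}{1}\lesssim R$. As $\lambda\to 0$, we have the bounded pointwise convergence
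\begin{equation*}
  \lambda^dA_\lambda(x\delta_\lambda z,x\delta_\lambda z')\to k^R_{\nabla b(x)}((z')^{-1}z),
\end{equation*}
because $\lambda^{-1}(b(x\delta_\lambda z)-b(x))\to\nabla b(x)\cdot\pi(z)$ and $\pi$ is a homomorphism.

For $j\geq 1$, write $\tr(A_\lambda^*A_\lambda)^j$ as the integral of a cyclic product of $2j$ kernels over points $x_0,\ldots,x_{2j-1}$. Substitute $x_0=x$ and $x_i=x\delta_\lambda z_i$ for $i\geq 1$. The Jacobian is $\lambda^{d(2j-1)}$, and the new variables range over a fixed bounded set. By dominated convergence,
\begin{equation*}
  \lambda^d\tr(A_\lambda^*A_\lambda)^j\to\int_\G(f_x*f_x^*)^{*j}(e)\ud x
  =\int_\G\int_{\widehat\G}\Norm{\widehat{f_x}(\varpi)}{S^{2j}}^{2j}\ud\varpi\ud x.
\end{equation*}
Here $f_x:=k^R_{\nabla b(x)}$ and $f^*(z):=\overline{f(z^{-1})}$, and the last step is the Plancherel formula.

All the singular values involved lie in $[0,CR]$. If $\psi$ is continuous and vanishes near $0$, then $\psi(t)/t^2$ is a uniform limit on this interval of polynomials in $t^2$. So the convergence extends from the functions $t^{2j}$ to $\psi(t)$. Squeezing an indicator between two such functions, we obtain, for $0<\eps<t$,
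\begin{equation}\label{eq:squeeze}
\begin{split}
  \int\widehat\NN(t+\eps;f_x)\ud x&\leq\liminf_{\lambda\to 0}\lambda^d\NN(t;A_\lambda)\\
  &\leq\limsup_{\lambda\to 0}\lambda^d\NN(t;A_\lambda)\leq\int\widehat\NN(t-\eps;f_x)\ud x.
\end{split}
\end{equation}

\emph{Step 3: removing the truncation.}
The difference $\lambda^{-1}[b,T]-A_\lambda$ has two parts. The part with $\abs{y^{-1}x}\leq\lambda/R$ has operator norm $\lesssim 1/R$, by Schur's test. The part with $\abs{y^{-1}x}\geq\lambda R$ has squared Hilbert--Schmidt norm $\lesssim\lambda^{-d}R^{2-d}$, since one of $x,y$ must lie in the support of $b$. The corresponding bounds for $k_\xi-k_\xi^R$ are \eqref{eq:tails}.

Fix $\eps\in(0,\frac1{10})$, and take $R$ so large that the parts near the diagonal have norm at most $\eps$. By \eqref{eq:KyFan} and \eqref{eq:squeeze},
\begin{align*}
  \limsup_{\lambda\to 0}\lambda^d\NN(\lambda;[b,T])
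  &\leq\int\widehat\NN(1-3\eps;f_x)\ud x+C\eps^{-2}R^{2-d}\\
  &\leq(1-5\eps)^{-d}I(b)+C\eps^{-2}R^{2-d}.
\end{align*}
In the same way, the lower limit is at least $(1+5\eps)^{-d}I(b)-C\eps^{-2}R^{2-d}$. Letting $R\to\infty$ and then $\eps\to 0$, we obtain \eqref{eq:Weyl} for $b\in C_c^\infty(\G)$.

\emph{Step 4: general $b$.}
There are $b_j\in C_c^\infty(\G)$ with $\nabla b_j\to\nabla b$ in $L^d$. Indeed, subtract from $b$ its average on a large ball and multiply by a cut-off adapted to that ball. By the Poincar\'e inequality, the gradients of these functions are bounded in $L^d$, and so they converge weakly to $\nabla b$ as the radius grows. Now take convex combinations and mollify.

By \eqref{eq:Psi}, $I(b_j)\to I(b)$. By \eqref{eq:KyFan} and Proposition \ref{prop:upper},
\begin{equation*}
  \lambda^d\NN(\lambda;[b,T])\leq\lambda^d\NN((1-\eps)\lambda;[b_j,T])+C\eps^{-d}\Norm{\nabla(b-b_j)}{d}^d,
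\end{equation*}
and the same holds with $b$ and $b_j$ exchanged. Letting $\lambda\to 0$, $j\to\infty$ and $\eps\to 0$, in this order, proves \eqref{eq:Weyl}.
\end{proof}

\begin{remark}\label{rem:nolimit}
Outside the range $\lambda/R<\abs{y^{-1}x}<\lambda R$, Steps 2 and 3 use only the size of the kernel. Let $\lambda_j\to 0$ rapidly, and let $\theta:(0,\infty)\to[1,2]$ equal $1$ on $[\lambda_j/j,j\lambda_j]$ for odd $j$, and $2$ on these intervals for even $j$. For the kernel $\theta(\abs{z})k(z)$ and $b\in C_c^\infty(\G)$, the same argument shows that $\lambda^d\NN(\lambda;[b,T])$ has both $I(b)$ and $2^dI(b)$ as limit points. Taking $k$ to be a Riesz kernel on $\R^3$, we see that the limit in Theorem \ref{thm:main}\eqref{it:asymp} does not exist in general.
\end{remark}

\end{document}
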